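\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\trunk}{trunk}

\title{Width of a satellite knot and its wrapping number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a satellite knot with companion $J$, wrapping number $m$ and winding number $n$. We prove that $w(K)\geqslant\left(\frac{m+n}{2}\right)^2w(J)$, where $w$ denotes width. We also disprove Zupan's conjecture that $w(K)\geqslant m^2w(J)$. It fails for every possible pair $n<m$, and the examples show that our bound is optimal up to the constant multiplying $m-n$. The corresponding conjecture for trunk is false as well.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: Width, Trunk, Satellite knots, Wrapping number, Reeb graph.

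\noindent AMS Classification (2020): 57K10

\section{Introduction}

Gabai \cite{Ga} introduced the width $w(K)$ of a knot in his proof of Property R, and the resulting theory of thin position also enters the solution of the knot complement problem \cite{GoL}. Since width refines bridge number, one looks for width versions of the classical theorems on bridge number. For connected sums, the expected formula was refuted by Blair and Tomova \cite{BT}. For a satellite $K$ with companion $J$ and wrapping number $m$, the classical theorem is $b(K)\geqslant m\,b(J)$ \cite{Sc,Sch}, and Zupan conjectured that
\begin{equation}\label{conj}
w(K)\geqslant m^2w(J)
\end{equation}
(see \cite{Zu2} and \cite[Conjecture 1]{KWL}).

Zupan proved \eqref{conj} for cables \cite{Zu2}, and showed that $w(K)\geqslant 8n^2$, where $n$ is the winding number \cite{Zu1}. Guo and Li proved that $w(K)\geqslant n^2w(J)$ \cite{GL}, and later established \eqref{conj} for Whitehead doubles \cite{GL2}. For the simpler invariant trunk, Kavi, Wu and Li \cite{KWL} proved $\trunk(K)>\frac m2\trunk(J)$ and conjectured that the factor $\frac12$ can be removed. Pan \cite{Pan} gave another bound for trunk in terms of the Thurston norm. We know of no earlier bound of the form $w(K)\geqslant c\,m^2w(J)$ valid for all patterns. Our first result gives one, and improves the theorem of \cite{GL} whenever $m\neq n$.

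\begin{thm}\label{A}
Let $K$ be a satellite knot with nontrivial companion $J$, wrapping number $m$ and winding number $n$. Then
$$w(K)\geqslant \Big(m-\tfrac12(m-n)\Big)^2w(J).$$
\end{thm}

Our second result says that a loss proportional to $m-n$ cannot be avoided. Recall that $m\geqslant n$ and $m\equiv n\pmod 2$ for every pattern.

\begin{thm}\label{B}
There are a nontrivial knot $J$ and a constant $\epsilon>0$ with the following property. For all integers $m>n\geqslant0$ of the same parity, some satellite $K$ of $J$ with wrapping number $m$ and winding number $n$ satisfies
$$w(K)\leqslant\big(m-\epsilon(m-n)\big)^2w(J)<m^2w(J).$$
\end{thm}

So \eqref{conj} holds for all satellites with given $m$ and $n$ if and only if $m=n$. Our $\epsilon$ is very small, and we do not determine the best constant between $\epsilon$ and $\frac12$. The same construction disproves \cite[Conjecture 2]{KWL}.

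\begin{thm}\label{C}
There is a nontrivial knot $J$ which, for all $m>n\geqslant0$ of the same parity, has a satellite $K$ with wrapping number $m$, winding number $n$ and $\trunk(K)<m\trunk(J)$.
\end{thm}

In Section 2 we express width as a count of pairs of monotone arcs and recall the Reeb graph, whose use here comes from \cite{SS,GL}. In Section 3 we extend the key lemma of \cite{KWL} from a single level to a slab, and in Section 4 we deduce Theorem \ref{A}. In Section 5 we construct the companions for Theorems \ref{B} and \ref{C}, and in Section 6 we compute their width and trunk by an argument in a free group. In Section 7 we construct the patterns and finish the proofs.

\section{Preliminaries}

\begin{definition}
Let $V\subset S^3$ be a solid torus whose core has nontrivial knot type $J$, and let $k$ be a knot in its interior that lies in no ball in $V$. The knot type $K$ of $k$ is a \emph{satellite} with \emph{companion} $J$ and \emph{pattern} $(V,k)$. The \emph{winding number} $n$ is the absolute value of $[k]\in H_1(V)\cong\mathbb Z$. The \emph{wrapping number} $m$ is the least value of $|k\cap D|$ over meridian disks $D$. We also let $p$ be the least value of $|k\cap P|$ over connected, properly embedded planar surfaces $P\subset V$ bounded by an odd number of meridians. Such a surface is nonzero in $H_2(V,\partial V)$, so $n\leqslant p\leqslant m$.
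\end{definition}

Fix a Morse function $h$ on $S^3$ with two critical points. We reparametrize its values freely. All knots and tori are in general position: they miss the two critical points, and $h$ restricts to a Morse function on their union with distinct critical values.

\begin{definition}
Choose a level between each two consecutive critical values of a knot $k$, and count the points of $k$ on it. The sum of these numbers is $w(k)$, and the largest is $\trunk(k)$. The \emph{width} $w(K)$ and \emph{trunk} $\trunk(K)$ are the minima over all $k$ of type $K$. A chosen level is \emph{thick} if it lies above a minimum and below a maximum, and \emph{thin} in the opposite case.
\end{definition}

We use two facts from \cite{SS}. The first is that $w(J\# J')\geqslant w(J)$. The second is McCrory's formula
\begin{equation}\label{mc}
2w(k)=\sum_{S\ \mathrm{thick}}|k\cap S|^2-\sum_{S\ \mathrm{thin}}|k\cap S|^2.
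\end{equation}

\begin{definition}
Let $\gamma$ be a closed path with a piecewise strictly monotone height function. A \emph{segment} of $\gamma$ is a maximal monotone subpath, and its \emph{span} is the open interval of its heights. Two segments \emph{overlap} if their spans meet. Let $\Omega(\gamma)$ be the number of ordered pairs of overlapping segments, equal pairs included. For an open interval $I$, let $s_\gamma(I)$ be the number of segments whose span meets $I$.
\end{definition}

\begin{lem}\label{omega}
(i) For a knot $k$ we have $\Omega(k)=2w(k)$.

(ii) If $c\geqslant 0$ and $s_\gamma(I)\geqslant c\,s_{\gamma'}(I)$ for all $I$, then $\Omega(\gamma)\geqslant c^2\,\Omega(\gamma')$.
\end{lem}

\begin{proof}
(i) Sweep upward. A minimum that raises the number of points from $d$ to $d+2$ creates $(d+2)^2-d^2$ new overlapping pairs. The sum telescopes to the right side of \eqref{mc}.

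(ii) Let $x$ be the number of overlapping pairs consisting of a segment of $\gamma$ and a segment of $\gamma'$. The hypothesis applied to the spans of $\gamma$ gives $\Omega(\gamma)\geqslant cx$. Applied to the spans of $\gamma'$, it gives $x\geqslant c\,\Omega(\gamma')$.
\end{proof}

\begin{definition}
For a compact submanifold $W\subset S^3$, the \emph{Reeb graph} $\Gamma(W)$ is the space of components of level sets of $h|_W$. We write $q:W\to\Gamma(W)$ for the quotient map. The function $h$ descends to $\Gamma(W)$ and is strictly monotone on each edge.
\end{definition}

\begin{lem}\label{reeb}
Let $W$ be the closure of the complement in $S^3$ of finitely many disjoint exteriors of nontrivial knots. Suppose that the meridians of these knots are null-homotopic in $W$.

(i) The map $q_*:\pi_1(W)\to\pi_1(\Gamma(W))$ is an isomorphism.

(ii) Let $k\subset W$ be an essential knot, and let $\bar k$ be the cyclically reduced edge loop homotopic to $q(k)$. Then $s_{\bar k}(I)\leqslant s_k(I)$ for all $I$. Hence $\Omega(\bar k)\leqslant 2w(k)$, and $\bar k$ crosses each regular level at most $\trunk(k)$ times.
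\end{lem}

\begin{proof}
(i) An essential level curve on a knotted torus is a meridian \cite[Corollary 3.2]{GL}. So all regular level curves on $\partial W$ are null-homotopic in $W$. The same holds for the two loops of a singular level curve, as each is parallel to a regular one. A fiber of $q$ is a connected subpolyhedron of a sphere, so its fundamental group is normally generated by loops in $\partial W$. Thus the fibers are connected and $\pi_1$-trivial in $W$, and van Kampen's theorem gives (i).

(ii) The loop $\bar k$ arises from $q(k)$ by deleting backtracks, so $q(k)$ visits the turning points of $\bar k$ in their cyclic order. These visits cut $k$ into arcs, one for each segment $\sigma$ of $\bar k$, whose net height changes alternate in sign. If the span of $\sigma$ meets $I$, choose a point where its arc crosses a level of $I$ in the direction of $\sigma$. Between two chosen points with the same direction lies a whole arc with the opposite net change. So the chosen points lie on distinct segments of $k$.
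\end{proof}

Now let $V$ be a solid torus with core of nontrivial type $J$, and let $T=\partial V$. By Lemma \ref{reeb}, $\Gamma(V)$ contains a unique simple loop $l$, as in \cite[Proposition 3.7]{GL}. The torus $T$ cuts a regular level into \emph{pieces}, called \emph{inner} if they lie in $V$ and \emph{outer} otherwise. The \emph{degree} of a piece is the number of its boundary curves that are essential in $T$. Each curve separates the level sphere, so the pieces of positive degree, joined along essential curves, form a forest.

The inessential boundary curves of an inner piece can be capped off by disjoint disks close to $T$. Hence, if $k\subset V$ is a satellite, an inner piece meets $k$ at least $m$ times when its degree is one, and at least $p$ times when its degree is odd. Part (ii) of the next lemma is essentially \cite[Lemma 4.3]{GL}.

\begin{lem}\label{loop}
(i) Outer pieces have even degree. An inner piece has odd degree if and only if it is a point of $l$.

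(ii) We have $\Omega(l)\geqslant 2w(J)$, and some regular level contains at least four points of $l$.
\end{lem}

\begin{proof}
(i) A meridian is nonzero in the mod $2$ homology of the knot exterior, which gives the first statement. The degree of an inner piece is congruent mod $2$ to its intersection number with a generator of $H_1(V)$, which gives the second.

(ii) Lift $l$ to a knot in $V$ that is monotone except for one critical point near each turning point of $l$. Take a regular level meeting $l$, away from these critical points. By (i), a leaf of its forest is an inner piece on $l$. Capping this piece gives a meridian disk that meets the lift once, so the lift has type $J\#J'$ for some $J'$. Thus its width is at least $w(J)$. It is also nontrivial, so its trunk is at least four.
\end{proof}

\section{At least half of the segments of $l$ contain a disk}

Keep $V$, $T$ and $l$ as above, and fix regular values $t_0<t_1$. For a regular value $t\in[t_0,t_1]$, a \emph{wall} is a component of $T\cap h^{-1}[t_0,t]$ that contains no essential level curve. The slab $h^{-1}[t_0,t]$ is simply connected, so every wall separates it. The walls cut the slab into \emph{regions}. Let $\rho(t)$ be the number of regions that contain an essential level curve.

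A saddle of $T$ involves two level curves on one side and one on the other. Either none or two of these three curves are essential. The two curves on the same side lie on a common piece $Q$, which persists through the saddle. Let $Y$ and $Y'$ be the other pieces adjacent to them. Beyond the saddle these become one piece $Y''$. Write $y,y',y''$ for the three degrees. If the two curves are both essential, then $y''=y+y'-2$, and the degree of $Q$ is smaller by two on the side of $Y''$. Otherwise $y''=y+y'$ and the degree of $Q$ does not change.

\begin{lem}\label{rho}
As $t$ increases through a critical value, $\rho$ can increase only when an inessential curve splits into two essential curves and $y''=0$. It then increases by at most one. It decreases in each of the following cases:
\begin{enumerate}
\item[(a)] two curves merge, at least one of them is inessential, and $y,y'>0$;
\item[(b)] an inessential curve splits into two essential curves, and both $Q$ and $Y''$ have positive degree below the saddle.
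\end{enumerate}
\end{lem}

\begin{proof}
As $t$ increases, regions are born or merge, but never split. A new region can be counted only when essential curves arise from an inessential one. If $y''>0$, the region containing them includes a region that was already counted. This proves the first two statements.

The Reeb graph of $T$ has at most one cycle, and a regular level curve lies on that cycle exactly when it is essential. So an inessential curve separates this graph, and the cycle lies on only one side of it. It follows that in (a) and (b), some inessential curve entering the saddle from below lies on a wall, and this wall contains no other curve entering the saddle. The wall separates the two named pieces of positive degree. Above the saddle their regions have merged.
\end{proof}

For each segment $\sigma$ of $l$ whose span meets $(t_0,t_1)$, let $d_\sigma$ be the degree of the piece of $\sigma$ just above the lowest point of $\sigma$ in $h^{-1}[t_0,t_1]$. For a single level, the following is the key lemma of \cite{KWL}. The forest was used earlier in \cite{Oz,Zu1}.

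\begin{pro}\label{half}
We have $\sum_\sigma(d_\sigma-2)\leqslant0$. In particular, $d_\sigma=1$ for at least half of these segments.
\end{pro}

\begin{proof}
Call an inner piece \emph{waiting} if it is not on $l$ and the shortest path from it to $l$ in $\Gamma(V)$ starts upward. Waiting pieces have even degree. Put
$$\Phi(t)=\sum_{\sigma\text{ meeting }h^{-1}[t_0,t]}(d_\sigma-2)+\sum_{P\text{ waiting at level }t}\max(\deg P-2,0)+2\rho(t).$$
The forest at level $t_0$ has $\rho(t_0)$ components, so the sum of $\deg-2$ over its vertices is $-2\rho(t_0)$. The vertices omitted from $\Phi(t_0)$ have even degree and contribute nonnegatively to that sum. Hence $\Phi(t_0)\leqslant0$.

We claim that $\Phi$ never increases. Maxima and minima of $T$ do not change it. At a saddle there are three cases.

\emph{The piece $Q$ is inner.} No segment begins. If two essential curves are created, then $y,y'\geqslant2$ by Lemma \ref{loop}, so $y''>0$. Thus $\rho$ does not increase. The second sum increases only if $Q$ is waiting, has positive degree, and gains two essential curves. The increase is then $2$, and (b) applies.

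\emph{The pieces $Y,Y'$ are inner and merge.} No segment begins and $\rho$ does not increase. If $Y''$ is not waiting, the second sum does not increase. If $Y''$ is waiting, so are $Y$ and $Y'$. The second sum is then unchanged unless (a) applies, in which case it increases by $2$.

\emph{The piece $Y''$ is inner and splits.} Suppose first that $Y$ and $Y'$ are not both on $l$. Then no segment begins, and $\rho$ does not increase because $(y,y')\neq(1,1)$. If one of the two new pieces, say $Y$, is waiting, then $Y''$ is waiting and $Y'$ is not. In that case $y'$ is even, so $y\leqslant y''$. Thus the second sum does not increase.

Suppose instead that both are on $l$. Then $Y''$ is waiting, and two segments begin. They add $y+y'-4\leqslant y''-2$ to the first sum. If $y''>0$, this is at most the term lost from the second sum. If $y''=0$, it pays for the possible increase of $2\rho$.

Hence $\Phi(t_1)\leqslant0$, which gives the inequality. The last statement follows because each $d_\sigma$ is odd.
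\end{proof}

\section{The inequality}

\begin{lem}\label{slab}
If $k\subset V$ is a satellite, then $s_k(I)\geqslant\frac{m+p}2\,s_l(I)$ for every open interval $I$.
\end{lem}

\begin{proof}
After shrinking $I$ slightly, we may assume that $I=(t_0,t_1)$ has regular endpoints. On each segment $\sigma$ of $l$ whose span meets $I$, choose a piece of degree $d_\sigma$, transverse to $k$, with height in $I$. By Proposition \ref{half}, the chosen pieces contain at least $\frac{m+p}2s_l(I)$ points of $k$ in total.

A segment of $k$ maps to a monotone, hence embedded, path in $\Gamma(V)$. An embedded path between two points of $l$ stays in $l$, because $l$ is the only simple loop. So a segment of $k$ cannot meet two chosen pieces. It meets a single piece at most once. The points counted above therefore lie on distinct segments.
\end{proof}

Since $p\geqslant n$, the next theorem contains Theorem \ref{A}.

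\begin{thm}\label{main}
Every satellite $K$ with companion $J$ satisfies $w(K)\geqslant\left(\frac{m+p}2\right)^2w(J)$.
\end{thm}

\begin{proof}
Take $k$ with $w(k)=w(K)$, and put its companion solid torus in general position. Lemmas \ref{omega}, \ref{slab} and \ref{loop} give
$$2w(K)=\Omega(k)\geqslant\Big(\frac{m+p}2\Big)^2\Omega(l)\geqslant\Big(\frac{m+p}2\Big)^2\,2w(J).\qedhere$$
\end{proof}

\begin{cor}
Every satellite satisfies $w(K)\geqslant\frac14m^2w(J)$. Inequality \eqref{conj} holds whenever $p=m$.
\end{cor}

The Whitehead pattern has $p=m=2$ by the key lemma of \cite{GL2}, so this includes the lower bound proved there.

\section{A companion in zigzag position}

Let $G$ be the graph on the vertices $1,\dots,7$ with the nine weighted edges
$$g_{23}=g_{34}=g_{45}=g_{56}=g_{26}=4,\qquad g_{15}=g_{16}=3,\qquad g_{27}=g_{37}=1,$$
where $g_{\mu\nu}=g_{\nu\mu}$. Deleting any one vertex leaves $G$ connected. Given a linear order $\prec$ on the vertices, a pair of vertices \emph{jumps} $i$ if $i$ lies strictly between them. Let $c_i(\prec)$ be the total weight of the edges that jump $i$. For the natural order we write $c_i$, so that
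$$(c_1,\dots,c_7)=(0,6,11,12,9,2,0).$$
Put $(\alpha_1,\alpha_7,\alpha_6,\alpha_2,\alpha_3,\alpha_5,\alpha_4)=(100^6,100^5,\dots,100,1)$.

\begin{lem}\label{order}
If $\prec$ is neither the natural order nor its reverse, then $\sum\alpha_ic_i(\prec)>\sum\alpha_ic_i$.
\end{lem}

\begin{proof}
We go through $i=1,7,6,2,3,5$ in turn. At each step we show that $c_i(\prec)\geqslant c_i$, and that equality puts $i$ in its natural place, given that the earlier vertices are in theirs. This suffices, since every $c_i$ is at most $12$.

We have $c_i(\prec)=0$ only if $i$ is first or last. So, after reversing, we may assume that $1$ is first and $7$ is last. If $6$ is not sixth, an edge of the path $1,5,4,3,2$ jumps it, and $c_6(\prec)\geqslant3$. If $2$ is not second, it is jumped by $16$ and by an edge of the path $3,4,5,6$, so $c_2(\prec)\geqslant7$. If $3$ is not third, it is jumped by $16,26,27$ and by $45$ or $56$, so $c_3(\prec)\geqslant12$. Finally, if $5\prec4$, then $16,26,27,37,34$ jump $5$, and $c_5(\prec)=13$.
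\end{proof}

Let $M$ be a large integer and let $N=M^5$. From now on, $C$ denotes positive absolute constants, which may change from line to line. Put
$$e_1=e_7=0,\qquad e_i=2(Mc_i+1)\quad(2\leqslant i\leqslant6),\qquad f_i=4a_i+e_i.$$
Here the integers $a_i$ are chosen in one of two ways, the first for width and the second for trunk:
\begin{enumerate}
\item[(W)] $a_i=\alpha_iN$ for all $i$;
\item[(T)] $a_4=N$, and $f_4-4\leqslant f_i<f_4$ for $i\neq4$.
\end{enumerate}
In the free group $F=\langle x_1,\dots,x_7\rangle$, let $b_{\mu\nu}=(x_\mu^Mx_\nu^M)^{g_{\mu\nu}M}$ and
\begin{equation}\label{word}
\omega=x_1^{N_1}b_{51}b_{61}\;x_6^{N_6}b_{26}\;x_5^{N_5}b_{65}\;x_4^{N_4}b_{54}\;x_3^{N_3}b_{43}\;x_2^{N_2}b_{32}\;x_7^{N_7}b_{27}b_{37}.
\end{equation}
We choose $N_i$ so that the total exponent of $x_i$ is $a_i$. Thus $0\leqslant a_i-N_i\leqslant CM^2$.

Regard $\omega$ as a cyclic word. A \emph{syllable} is a maximal power of one letter. A \emph{transition} $\mu\to\nu$ is a place where a syllable in $x_\mu$ is followed by one in $x_\nu$. The transitions consist of $g_{\mu\nu}M$ \emph{block transitions} in each direction along each edge of $G$, together with the cycle
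\begin{equation}\label{cycle}
1\to6\to5\to4\to3\to2\to7\to1.
\end{equation}
So exactly $e_i/2$ transitions jump $i$ downward. For $1\leqslant i\leqslant 6$, let $v_i\leqslant CM$ be the number of transitions between $\{1,\dots,i\}$ and $\{i+1,\dots,7\}$, in either direction.

We now realize $\omega$ by a knot. Take four vertical columns $Z_0,Z_1,Z_2,Z_3$ over the consecutive corners of a square. Join them by four boxes over the sides of the square, as in the table. The union is a solid torus $U$. For each $i$, place a small horizontal disk $D_i$ at height $i$, with $D_4$ in $Z_2$ and the others in the boxes.
\begin{center}
\begin{tabular}{lcl}
the box joins & heights & it contains\\ \hline
the lower ends of $Z_0,Z_1$ & $[0.5,1.5]$ & $D_1$\\
the upper ends of $Z_1,Z_2$ & $[4.5,6.5]$ & $D_5,D_6$\\
the lower ends of $Z_2,Z_3$ & $[1.5,3.5]$ & $D_2,D_3$\\
the upper ends of $Z_3,Z_0$ & $[6.5,7.5]$ & $D_7$
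\end{tabular}
\end{center}
For each letter $x_i$ of $\omega$, take a short arc descending through $D_i$. Join the end of each arc to the start of the next by a monotone arc in $U$ that misses the disks. This is possible because the edges $15,16$ can use $Z_1$, the edges $26,34,45$ can use $Z_2$, the edges $27,37$ can use $Z_3$, and the edges $23,56$ stay inside boxes. The single transition $7\to1$ uses $Z_0$, and nothing else does.

Finally, tie a small trefoil in the bundle of $a_i$ parallel strands through each $D_i$. Do this so that each strand gains one maximum just above height $i$ and one minimum just below it. Call the resulting knot $k_0\subset U$, and let $J$ be its type.

Every minimum of $k_0$ lies just below an integer height, and every maximum lies just above one. The knot crosses height $i$ downward $2a_i+e_i/2$ times. Hence
\begin{equation}\label{levels}
\begin{gathered}
\text{the thick levels of $k_0$ have $f_1,\dots,f_7$ points,}\\
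\text{and its thin levels have $v_1,\dots,v_6$ points.}
\end{gathered}
\end{equation}

Tying the trefoils amounts to replacing a neighborhood of each $\partial D_i$ by a trefoil exterior $X_i$, namely a ball with a knotted hole through which the bundle runs. Let $W$ be the closure of $S^3-\bigcup X_i$. Then $W$ is homeomorphic to the exterior of the unlink $\bigcup\partial D_i$, and the trefoil meridians bound the disks $D_i$ in $W$. We have $\pi_1(W)=F$ with basis dual to these disks, and $k_0$ represents $\omega$. In the knotted solid torus $V_i=\overline{S^3-X_i}$, the homology class of a loop of $W$ is its exponent sum in $x_i$. In particular, $J$ is nontrivial.

\section{The zigzag position is thin}

Let $k$ be a knot of type $J$ that realizes $w(J)$ in case (W), or $\trunk(J)$ in case (T). Carry $W$ along an isotopy from $k_0$ to $k$, put it in general position, and let $\Gamma=\Gamma(W)$. By Lemma \ref{reeb}, $\pi_1(\Gamma)=F$. Let $\bar k$ and $l_i$ be the reduced loops in $\Gamma$ representing $\omega$ and $x_i$. Comparing $k$ with $k_0$ gives
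\begin{equation}\label{budget}
\begin{aligned}
&\Omega(\bar k)\leqslant2w(J)\leqslant\textstyle\sum f_i^2&&\text{in case (W)},\\
&\bar k\text{ crosses each regular level at most $f_4$ times}&&\text{in case (T)}.
\end{aligned}
\end{equation}
In both cases $\bar k$ crosses each regular level at most $CN$ times.

By Lemma \ref{loop}, the simple loop of $\Gamma(V_i)$ has four distinct points on some regular level $\tau_i$. Consider their preimages under the natural map $\Gamma\to\Gamma(V_i)$. A loop in $\Gamma$ crosses each of the four preimages algebraically as many times as its exponent sum in $x_i$, once the simple loop is suitably oriented. For a path $\gamma$ in $\Gamma$, let $\theta_i(\gamma)$ be its total signed number of crossings with these four preimages.

Let $\mathcal S_i$ be the set of segments of $\bar k$ that cross $\tau_i$, and write
$$|\mathcal S_i|=4a_i+e_i',\qquad E=\sum e_i'.$$
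Since $\theta_i(\bar k)=4a_i$, we have $e_i'\geqslant0$. We aim to show that $e_i'\geqslant e_i$. For this we must control the cancellation in $\omega$.

Let $\mathcal Y$ be any basis of $F$. Write $\|\cdot\|$ for cyclically reduced length in $\mathcal Y$, and $A_i$ for the axis of $x_i$ in the Cayley tree of $\mathcal Y$. Put
$$\lambda=\max_i\|x_i\|,\qquad\delta=\max\{d(A_\mu,A_\nu):\mu\nu\text{ is an edge of }G\}.$$
We use the bounded cancellation lemma \cite{Co} in the form given in \cite[Lemma 3.1]{GJLL}. It says that if $o$ is a vertex of this tree and $gg'$ is a reduced word in the $x_i$, then $go$ is within $B=\sum_id(o,x_io)$ of the geodesic $[o,gg'o]$.

\begin{lem}\label{cancel}
After conjugating $\mathcal Y$, there is $B\leqslant C(\lambda+\delta)$ with the following property. Cut $\omega$ into subwords, and rewrite each as a reduced word in $\mathcal Y$. Then the product can be cyclically reduced by deleting at most $B$ letters from each end of each subword. In particular,
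\begin{equation}\label{length}
\|\omega\|\geqslant\sum_iN_i\|x_i\|+\sum_{\mu\nu\in G}g_{\mu\nu}M\|x_\mu^Mx_\nu^M\|-C(\lambda+\delta).
\end{equation}
\end{lem}

\begin{proof}
Two of the axes share a path of length at most $2\lambda$, since otherwise the commutator of two basis elements would fix a point. So the projection of $A_\mu$ to $A_i$ has diameter at most $2\lambda$ for $\mu\neq i$. If $\mu\nu$ is an edge of $G-i$, the projections of $A_\mu$ and $A_\nu$ are within $\delta$ of each other. As $G-i$ is connected, the union $\Pi_i$ of all these projections has diameter at most $C(\lambda+\delta)$. Also $d(\Pi_\mu,\Pi_\nu)\leqslant\delta$ for every edge $\mu\nu$.

Hence some vertex $o$ is within $C(\lambda+\delta)$ of all seven axes, and then $\sum d(o,x_io)\leqslant C(\lambda+\delta)$. Conjugate $\mathcal Y$ so that $o$ is the identity, and apply bounded cancellation to the powers of the positive word $\omega$. To obtain \eqref{length}, cut $\omega$ into the sixteen factors shown in \eqref{word}.
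\end{proof}

Any seven points on regular levels of $\Gamma$ whose complement is a tree determine a basis $\mathcal Y$ up to conjugacy. The cyclically reduced word of an element lists the passages of its reduced loop through these points.

\begin{lem}\label{separate}
For large $M$, the loop $l_i$ crosses $\tau_i$ exactly four times, and $l_j$ does not cross $\tau_i$ for $j\neq i$.
\end{lem}

\begin{proof}
Take any basis given by seven such points, so that $\|\omega\|\leqslant CN$. Since $\|x_\mu^Mx_\nu^M\|\geqslant2d(A_\mu,A_\nu)$, inequality \eqref{length} gives $\|\omega\|\geqslant M(\lambda+\delta)$ for large $M$. Thus $B\leqslant CN/M$. By Lemma \ref{cancel}, the syllables $x_j^{N_j}$ leave seven disjoint subpaths of $\bar k$, of which the $j$th runs at least $a_j-CN/M$ times around $l_j$.

Let $r_{ij}$ be the number of times $l_j$ crosses $\tau_i$. We have $r_{ii}\geqslant\theta_i(l_i)=4$. The $j$th subpath contains at least $(1-C/M)\,r_{ij}a_j$ whole segments that cross $\tau_i$.

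In case (T), $a_j\geqslant N-CM$ and $f_4\leqslant4N+CM$. So \eqref{budget} forces $\sum_jr_{ij}\leqslant4$.

In case (W), count the pairs of segments crossing $\tau_i$ whose first member is in the $i$th subpath and whose second is in the $j$th. This gives
$$\Omega(\bar k)\geqslant(1-C/M)\sum_{i,j}r_{ii}r_{ij}a_ia_j.$$
If the lemma failed, the sum would be at least $16\sum a_i^2+N^2$. This contradicts \eqref{budget}, because $\sum f_i^2\leqslant16\sum a_i^2+CMN$.
\end{proof}

It follows that the $\tau_i$ are distinct, and that $l_i$ crosses each of the four preimages at level $\tau_i$ exactly once. Let $y_i\in\Gamma$ be one of these four crossing points. The loop $l_i$ passes once through $y_i$ and misses the other $y_j$. As $\Gamma$ has rank seven, the complement of $y_1,\dots,y_7$ is a tree. From now on we use the basis $\mathcal Y$ given by these points. In it, each $x_i$ is conjugate to the $i$th basis letter.

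\begin{lem}\label{bounded}
For this basis and large $M$ we have $B\leqslant C$. Moreover, $\sum\alpha_ie_i'\leqslant\sum\alpha_ie_i$ in case (W), and $e_i'\leqslant e_i+4$ in case (T).
\end{lem}

\begin{proof}
Each of the four preimages is crossed at least $a_i$ times, so $\bar k$ passes through $y_i$ at most $a_i+e_i'$ times. Hence $\|\omega\|\leqslant\sum a_i+E$. On the other hand, $\lambda=1$ and $\|x_\mu^Mx_\nu^M\|=2M+2d(A_\mu,A_\nu)$. So \eqref{length} gives $\|\omega\|\geqslant\sum a_i+2M\delta-C(1+\delta)$. Therefore
$$B\leqslant C(1+E/M),$$
and the first statement will follow from $E\leqslant CM$. In case (T), \eqref{budget} gives $4a_i+e_i'\leqslant f_4\leqslant f_i+4$, and we are done.

In case (W), let $\mathcal P_i\subset\mathcal S_i$ consist of the segments that cross no $\tau_j$ with $j\neq i$. The syllable $x_i^{N_i}$ supplies at least $4(N_i-2B-2)$ of them. So $|\mathcal S_i-\mathcal P_i|\leqslant e_i'+u$, where $u=C(M^2+E/M)$. Count the pairs in $\mathcal S_i\times\mathcal S_i$ with at least one member in $\mathcal P_i$. These are distinct for different $i$, so
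$$\Omega(\bar k)\geqslant\sum_i\big((4a_i+e_i')^2-(e_i'+u)^2\big)=16\sum a_i^2+8\sum a_ie_i'-2uE-7u^2.$$
Comparing with \eqref{budget}, we obtain
\begin{equation}\label{boot}
8N\sum\alpha_i(e_i'-e_i)\leqslant C(M^2E+E^2/M+M^4).
\end{equation}
Since $E\leqslant CN$, the right side is at most $NE+CM^4$ for large $M$. The left side is at least $8NE-CMN$. Thus $E\leqslant CM$. Now the right side of \eqref{boot} is at most $CM^4<N$, so the integer $\sum\alpha_i(e_i'-e_i)$ is not positive.
\end{proof}

Every syllable has exponent at least $M$, and $M>2B$ for large $M$. Apply Lemma \ref{cancel} with $\omega$ cut into syllables. Each syllable in $x_\mu$ retains a letter of its periodic part, that is, a positive passage through $y_\mu$. Mark one such passage for each syllable.

The marks cut $\bar k$ into arcs, one for each transition. The arc of $\mu\to\nu$ lifts to a geodesic in the universal cover $\widetilde\Gamma$ from a point on the axis of $x_\mu$ to a point on the axis of $x_\nu$. So it runs along $l_\mu$, then along the image of the bridge between the two axes (empty if they meet), and then along $l_\nu$.

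\begin{lem}\label{extras}
After replacing $h$ by $-h$ if necessary, $\tau_1<\dots<\tau_7$ and $e_i'\geqslant e_i$ for all $i$.
\end{lem}

\begin{proof}
Order the indices by the heights $\tau_i$, and call this order $\prec$. Fix $i$. Define the \emph{excess} of an arc to be its number of crossings with level $\tau_i$ minus its value under $\theta_i$. Each crossing contributes $0$, $1$ or $2$, and the marks contribute $0$. The excesses of all arcs add up to $e_i'$.

For $\mu\neq i$, the axis of $x_\mu$ misses level $\tau_i$. So $\theta_i$ takes a single value $\pi(\mu)$ on all paths in the tree $\widetilde\Gamma$ from a fixed base point to this axis. If $\mu,\nu\neq i$, the arc of $\mu\to\nu$ has $\theta_i=\pi(\nu)-\pi(\mu)$.

Call a set $\mathcal B$ of transitions \emph{balanced} if each index is entered as often as it is left. If $\mathcal B$ is balanced and avoids $i$, the values of $\theta_i$ on its arcs add up to zero. Hence
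\begin{equation}\label{jump}
e_i'\geqslant\#\{\text{crossings of $\tau_i$ by arcs of }\mathcal B\}\geqslant\#\{\text{members of $\mathcal B$ that jump }i\}.
\end{equation}
Taking all block transitions that avoid $i$ gives $e_i'\geqslant2Mc_i(\prec)$. Also $e_i\leqslant 2Mc_i+2$. So, by Lemmas \ref{order} and \ref{bounded}, for large $M$ the order $\prec$ is the natural one or its reverse. We may assume that it is the natural one.

Now start with all transitions that avoid $i$. Discard block transitions forming a path from the successor of $i$ in \eqref{cycle} to its predecessor, as follows:
\begin{itemize}
\item $6\to2\to7$ for $i=1$, and $1\to6\to2$ for $i=7$;
\item $7\to3$ for $i=2$, and $5\to1$ for $i=6$;
\item $i-1\to\dots\to2\to6\to\dots\to i+1$, around the pentagon $2,3,4,5,6$, for $i=3,4,5$.
\end{itemize}
The remaining set $\mathcal B_i$ is balanced. No downward jump over $i$ was discarded, so $\mathcal B_i$ contains $e_i/2$ downward jumps. Being balanced, it contains equally many upward jumps. Now \eqref{jump} gives $e_i'\geqslant e_i$.
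\end{proof}

\begin{pro}\label{thin}
Let $M$ be large. In case (W), $w(J)=w(k_0)$. In case (T), $\trunk(J)=f_4$.
\end{pro}

\begin{proof}
In case (T), Lemma \ref{extras} gives $\trunk(k)\geqslant|\mathcal S_4|\geqslant f_4=\trunk(k_0)$.

In case (W), Lemmas \ref{bounded} and \ref{extras} give $e_i'=e_i$ for all $i$. So equality holds in \eqref{jump} for $\mathcal B_i$, and all arcs outside $\mathcal B_i$ have excess zero. This has two consequences.
\begin{enumerate}
\item[(1)] The arc of a transition avoiding $i$ crosses $\tau_i$ once if the transition jumps $i$, and otherwise not at all. This holds for the discarded transitions too, since the number of crossings depends only on the bridge, and their reverses lie in $\mathcal B_i$.
\item[(2)] On the arc of a transition that starts or ends at $i$, every crossing of $\tau_i$ counts $+1$ in $\theta_i$.
\end{enumerate}

We claim that $|\mathcal S_i\cap\mathcal S_{i+1}|\leqslant v_i$. Each segment in this intersection contains a \emph{traversal}, meaning a subpath that joins levels $\tau_i$ and $\tau_{i+1}$ with interior strictly between them. A traversal lies in the arc of a single transition $\mu\to\nu$.

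Suppose that $\{\mu,\nu\}\neq\{i,i+1\}$. Apply (1) to one of $i,i+1$ that differs from $\mu$ and $\nu$. It shows that the arc contains at most one traversal, and none unless the transition is counted in $v_i$.

Suppose that $\{\mu,\nu\}=\{i,i+1\}$. Then the reverse transition also occurs, so the bridge is run in both directions. By (2), the bridge crosses neither $\tau_\mu$ nor $\tau_\nu$. By Lemma \ref{separate}, all crossings of $\tau_\mu$ on the arc therefore precede all crossings of $\tau_\nu$, and there is just one traversal. The claim follows.

The indices $i$ for which a given pair of segments lies in $\mathcal S_i\times\mathcal S_i$ are consecutive. Therefore
$$2w(J)\geqslant\Omega(\bar k)\geqslant\sum|\mathcal S_i|^2-\sum|\mathcal S_i\cap\mathcal S_{i+1}|^2\geqslant\sum f_i^2-\sum v_i^2=2w(k_0),$$
where the last equality comes from \eqref{mc} and \eqref{levels}.
\end{proof}

\section{The counterexamples}

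Fix $m>n\geqslant0$ of the same parity, and put
$$r=\min\Big\{\frac{m-n}2,\Big\lfloor\frac{m+1}3\Big\rfloor\Big\}\geqslant\frac{m-n}4.$$
We define a tangle $\mathcal T$ in $D^2\times[0,1]$ with $m$ endpoints on each end disk. At the middle level it consists of five bundles of parallel strands. From left to right they are $L',L,S,R,R'$, with $r,r,m-2r,r,r$ strands respectively.
\begin{itemize}
\item Going up from the middle, $S,R,R'$ run straight to the top. The bundle $L$ passes to the right under them, returns over them, and is joined to $L'$ by nested caps.
\item Going down from the middle, $L',L,S$ run straight to the bottom. The bundle $R$ passes to the left under them, returns over them, and is joined to $R'$ by nested cups.
\end{itemize}
Thus $L\cup L'$ is a lasso whose loop encircles the $m$ strands near the top, and $R\cup R'$ is a lasso whose loop encircles the $m$ strands near the bottom. For $m=2$, the two lassos hold each other in the manner of a reef or granny knot.

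\begin{lem}\label{pattern}
There is an $m$-strand braid $\beta$ such that the closure of $\mathcal T\beta$ in $D^2\times S^1$ is a knot with wrapping number $m$ and winding number $n$.
\end{lem}

\begin{proof}
We color the arcs of $\mathcal T$ by transpositions of $m+1$ symbols so that the Wirtinger relations hold. As $3r\leqslant m+1$, we can choose disjoint triples of symbols $\{i,i',i''\}$ for $1\leqslant i\leqslant r$. At the middle level, color the strands of $S$ by the edges of a path through the $m+1-2r$ symbols other than the $i$ and $i'$. Let $\varsigma$ be the product of these colors. Give the $i$th strands of $L',L,R,R'$ the colors
$$(i\;i'),\qquad(i'\;i''),\qquad\varsigma^{-1}(i\;i'')\varsigma,\qquad(i\;i').$$
The strands are numbered so that equal indices are joined by the caps and cups.

Let $\phi$ be the product of the colors of $L',L,S$, and let $\psi$ be the product of those of $S,R,R'$. The coloring extends over the cups and caps provided that
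$$\phi\,\varsigma^{-1}(i\;i'')\varsigma\,\phi^{-1}=(i\;i'),\qquad\psi^{-1}(i'\;i'')\psi=(i\;i').$$
Both equations hold, because
$$\phi=\prod_i(i\;i')\cdot\prod_i(i'\;i'')\cdot\varsigma,\qquad\psi=\prod_i(i\;i'')\cdot\varsigma\cdot\prod_i(i\;i'),$$
and $\varsigma$ fixes every $i$ and $i'$.

Up to simultaneous conjugation, the $m$ colors at the bottom are those of $L',L,S$, and the $m$ colors at the top are those of $S,R,R'$. Each of these sets is the edge set of a tree on the symbols. The products at the two ends agree. So we have two factorizations of one $(m+1)$-cycle into $m$ transpositions.

The braid group acts transitively on such factorizations; see \cite{BDSW} for a proof of this classical fact. One of them has the form $(z_0z_1)(z_1z_2)\cdots(z_{m-1}z_m)$, and it is fixed by the cube of each standard braid generator. Hence we can choose $\beta$ with any prescribed permutation so that the coloring extends to the closure.

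Choose the permutation as follows. Since $n\leqslant m-2r$ and the parities agree, we can orient the strands of $S$ so that upward strands outnumber downward ones by $n$. Join the arcs of $\mathcal T$ cyclically in this order: the upward strands, one arc of $L\cup L'$, the downward strands, one arc of $R\cup R'$, and then the remaining arcs of the two lassos alternately. Each junction connects a top endpoint to a bottom endpoint. The closure is then a knot with winding number $n$.

The coloring gives a representation of the fundamental group of the pattern complement. It sends meridians of the knot to transpositions, and a meridian of the solid torus to an $(m+1)$-cycle. A meridian disk meeting the knot $d$ times expresses such a cycle as a product of $d$ transpositions, so $d\geqslant m$. An end disk of $\mathcal T$ has $d=m$.
\end{proof}

Let $K$ be the satellite of the knot $J$ of Section 5 with this pattern, using any framing.

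\begin{lem}\label{slide}
The knot $K$ has a position whose thick levels have $mf_i$ points for $i\neq4$ and $mf_4-2r$ points for $i=4$. Its thin levels have $mv_i$ points for $i\neq3,4$ and $mv_i-2r$ points for $i=3,4$.
\end{lem}

\begin{proof}
Take $m$ parallel copies of $k_0$ inside $U$, and insert $\beta$ and any framing twists along a monotone arc. Since $k_0$ meets $Z_0$ in one vertical strand, we can insert $\mathcal T$ along $Z_0$ between heights $3.5$ and $4.5$. Arrange that the loop of $L\cup L'$ encircles $Z_0$ at height $4.3$, just outside $U$, and that its legs run down the side of $Z_0$ facing $Z_3$ and enter $Z_0$ at height $3.8$. Similarly, let the loop of $R\cup R'$ encircle $Z_0$ at height $3.7$, with its legs running up the side facing $Z_1$ and entering at height $4.2$. The rest of the knot lies in $U$.

Slide the first loop along the outside of $U$: up $Z_0$, over the top box, and down $Z_3$ to height $3.8$. Its legs now follow three sides of a vertical rectangle between $Z_0$ and $Z_3$. The interior of this rectangle misses $U$ and the knot, so we can push the legs across it to the fourth side. Any twisting can be pushed down into the vertical part of the legs. The lasso now leaves $Z_0$ at height $3.8$, runs horizontally to $Z_3$, goes around it, and returns. Perturb it so that each of its $r$ arcs has a single maximum.

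In the same way, slide the second loop down $Z_0$, over the bottom box, and up $Z_1$ to height $4.2$. Push its legs across the rectangle between $Z_0$ and $Z_1$. Each of its $r$ arcs then has a single minimum near height $4.2$.

The critical points of the result are those of the $m$ copies of $k_0$, together with $r$ maxima near height $3.8$ and $r$ minima near height $4.2$. Between these two heights, $Z_0$ carries $m-2r$ strands instead of $m$. The lemma follows from \eqref{levels}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $J$ as in case (W), with $M$ so large that Proposition \ref{thin} holds and $\Delta=f_4-v_3-v_4$ is positive. Neither $J$ nor $\Delta$ depends on $m$ or $n$. By \eqref{mc}, Lemma \ref{slide} and Proposition \ref{thin},
$$2w(K)\leqslant2m^2w(J)-4rm\Delta-4r^2.$$
Put $\epsilon=\Delta/(4w(J))$. Since $r\geqslant(m-n)/4$, we obtain
$$w(K)\leqslant\big(m^2-2\epsilon m(m-n)\big)w(J)\leqslant\big(m-\epsilon(m-n)\big)^2w(J).$$
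As $0<\epsilon<1$, the right side is less than $m^2w(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $J$ as in case (T), with $M$ large. For $i\neq4$ we have $mf_i\leqslant mf_4-m\leqslant mf_4-2r$. So Lemma \ref{slide} and Proposition \ref{thin} give
$$\trunk(K)\leqslant mf_4-2r<m\trunk(J).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSW} B. Baumeister, M. Dyer, C. Stump and P. Wegener, \emph{A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements}, Proc. Amer. Math. Soc. Ser. B 1 (2014), 149--154.

\bibitem{BT} R. Blair and M. Tomova, \emph{Width is not additive}, Geom. Topol. 17 (2013), 93--156.

\bibitem{Co} D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

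\bibitem{GJLL} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998), 425--452.

\bibitem{GoL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{GL} Q. Guo and Z. Li, \emph{Width of a satellite knot and its companion}, Algebr. Geom. Topol. 18 (2018), 1--13. Numbering follows arXiv:1412.3874.

\bibitem{GL2} Q. Guo and Z. Li, \emph{Width of the Whitehead double of a nontrivial knot}, arXiv:1803.02480.

\bibitem{KWL} N. Kavi, W. Wu and Z. Li, \emph{Trunk of satellite and companion knots}, arXiv:1812.03390.

\bibitem{Oz} M. Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010), 85--94.

\bibitem{Pan} Z. Pan, \emph{The trunk number of satellite knots and Thurston norm}, arXiv:2311.02514.

\bibitem{SS} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. 358 (2006), 3781--3805.

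\bibitem{Sc} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem{Sch} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 539--544.

\bibitem{Zu1} A. Zupan, \emph{A lower bound on the width of satellite knots}, arXiv:1008.2047.

\bibitem{Zu2} A. Zupan, \emph{Properties of knots preserved by cabling}, arXiv:1010.3220.

\end{thebibliography}

\end{document}
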